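# A short proof of the Gamarnik–Goldberg theorem on the spectral gap of the M/M/n queue

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gamarnik and Goldberg found the limit of the spectral gap of the $M/M/n$ queue in the Halfin–Whitt regime and showed that it has a phase transition. We give a short, self-contained proof. One explicit test sequence bounds the gap from both sides, dominated convergence gives the limit, and a change of variable shows that there is exactly one transition. The proof also gives the error bound $O(n^{-1/2})$.

## 1. Introduction

### The theorem

Fix $B>0$. For $n>B^2$, let $\lambda=n-B\sqrt n$ and $\mu_k=\min(k,n)$. The $M/M/n$ queue with arrival rate $\lambda$ and unit service rate has generator
$$(Af)_k=\lambda(f_{k+1}-f_k)+\mu_k(f_{k-1}-f_k),\qquad k\ge0 .$$
Terms with index $-1$ always have coefficient zero and are omitted. The stationary law $\pi$ satisfies $\lambda\pi_k=\mu_{k+1}\pi_{k+1}$, and $A$ is bounded and self-adjoint on $\ell^2(\pi)$. The spectral gap is
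$$\gamma_n=\inf\big(\operatorname{spec}(-A)\setminus\{0\}\big).$$
This is the gap of [4, Theorem 1], the infimum of the positive points in the support of the Karlin–McGregor measure. Indeed, that measure is the spectral measure of $-A$ at the indicator of state $0$. This vector is cyclic, so the support is the whole spectrum.

Let $D_\nu$ be the parabolic cylinder function, and let $Z^+(f)$ be the infimum of the positive zeros of $f$. Following [4], define
$$\Psi_\infty(x)=\frac{D_x(-B)}{D_{x-1}(-B)}+\frac{B+\sqrt{B^2-4x}}2\qquad(x\le B^2/4),$$
$$\zeta(B)=\Psi_\infty(B^2/4),\qquad B^*=Z^+(\zeta).$$

**Theorem** (Gamarnik and Goldberg [4]).

(a) *We have $0<B^*<2$. The function $\zeta$ is positive on $(0,B^*)$, zero at $B^*$, and negative on $(B^*,2)$.*

(b) *The limit $\gamma(B)=\lim_{n\to\infty}\gamma_n$ exists for every $B>0$, and*
$$\gamma(B)=\begin{cases}B^2/4,&0<B\le B^*,\\ Z^+(\Psi_\infty),&B\ge B^*.\end{cases}$$
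*If $B>B^*$, then $0<\gamma(B)<\min(1,B^2/4)$.*

Part (b) is the main result of [4], its Theorem 4, together with the bounds in its Proposition 1. The decimal value of $B^*$ plays no role here. It is given as $1.85722\ldots$ in [9], and the value $1.85772$ in [4] appears to be a misprint. The explicit transient bounds of [4, Theorem 5] are a separate result, which we do not treat.

### Previous work

Van Doorn [2] proved that a transition occurs for each fixed $n$, and Kijima [6] characterized $\gamma_n$ through the zeros of explicit functions. The proof in [4] starts from Kijima's characterization. It is the only previous proof of the theorem that I know.

Van Leeuwaarden and Knessl [8] showed that $\gamma(B)$ is the gap of the limiting diffusion. As noted in [4], this does not imply the theorem. In [9] they use contour integrals to treat the queue with abandonment, whose spectrum is discrete, and they quote [4] for the $M/M/n$ queue. Nguyen, Varma and Maguluri [10] give non-asymptotic bounds on the gap, which do not identify its Halfin–Whitt limit.

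### What is new

The contribution is the proof in Sections 2–4. It replaces Sections 3–7 of [4] and the two appendix proofs on which they rely.

| Step | In [4] | Here |
|---|---|---|
| Fixed $n$ | Karlin–McGregor theory and Kijima's results | A Rayleigh quotient and one integration by parts |
| Asymptotics | Truncated Poisson sums, product estimates, weak convergence and uniform integrability | Dominated convergence |
| Convergence of $\gamma_n$ | Convergence of zeros, then four cases for $B$ | Two bounds at one point that does not depend on $n$ |
| Unique transition | Concavity by induction, a differential inequality and a bound of van Doorn | An integrand that is monotone in $B$ |

Section 5 adds the estimate $\gamma_n=\gamma(B)+O(n^{-1/2})$ for every $B>0$, including $B^*$. This estimate is not in [4].

Several ingredients are classical. Bounding a birth–death gap by a positive test sequence for the increments is a method of van Doorn, Zeifman and Chen. See [3] and [1, Section 3.2]; the latter also uses geometric test functions for the $M/M/1$ queue. The integrals $I_k$ below are multiples of Charlier polynomials. Lemma 3 is thus a form of the Charlier-to-Hermite limit, which Nilsson [11] proved with a sharp rate. We prove all that we need of these ingredients.

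We assume only textbook facts about bounded operators and two standard formulas [5, 9.241 and 9.247]:
$$D_\nu(z)=\frac{e^{-z^2/4}}{\Gamma(-\nu)}\int_0^\infty t^{-\nu-1}e^{-zt-t^2/2}\,dt\qquad(\nu<0),\tag{1}$$
$$D_{\nu+1}(z)-zD_\nu(z)+\nu D_{\nu-1}(z)=0.\tag{2}$$
These formulas serve only to translate our answer into the notation of [4].

## 2. Bounds for fixed $n$

For any sequence $g$, put
$$(Hg)_k=(\lambda+\mu_{k+1})g_k-\lambda g_{k+1}-\mu_kg_{k-1},\qquad k\ge0.$$
Norms and inner products are those of real $\ell^2(\pi)$.

**Lemma 1.** $\displaystyle\gamma_n=\inf_{0\ne g\in\ell^2(\pi)}\langle g,Hg\rangle/\|g\|^2$.

*Proof.* The bounded operator $(\nabla f)_k=\sqrt\lambda\,(f_{k+1}-f_k)$ has adjoint $(\nabla^*g)_k=(\mu_kg_{k-1}-\lambda g_k)/\sqrt\lambda$. Hence $-A=\nabla^*\nabla$ and $H=\nabla\nabla^*$, so $-A$ and $H$ have the same nonzero spectrum.

If $Hg=0$ with $g\in\ell^2(\pi)$, then $\nabla^*g=0$, and induction on $k$ gives $g=0$. So $0$ is not an eigenvalue of the self-adjoint operator $H\ge0$, and hence is not an isolated point of its spectrum. Therefore $\gamma_n=\inf\operatorname{spec}(H)$, which is the stated infimum. ∎

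A geometric sequence $g_k=q^k$ with $q>0$ satisfies
$$(Hg)_k=T_n(q)\,g_k\quad\text{for }k\ge n,\qquad\text{where } T_n(q)=\frac{(q-1)(n-\lambda q)}{q}.\tag{3}$$
Since $\pi_k$ is proportional to $(\lambda/n)^k$ for $k\ge n$, this sequence lies in $\ell^2(\pi)$ exactly when $q<q_n:=\sqrt{n/\lambda}$. Put
$$\delta_n=T_n(q_n)=(\sqrt n-\sqrt\lambda)^2 .$$
For $0\le x<1$, define
$$I_k=\int_0^\infty s^{-x}(1+s)^ke^{-\lambda s}\,ds,\qquad r_n=r_n(x)=I_n/I_{n-1}.$$

**Lemma 2.** *For every $x\in[0,1)$:*

(i) $\gamma_n\ge\min\{x,T_n(r_n)\}$;

(ii) $\gamma_n\le\max\{x,T_n(r_n)\}$, *provided that* $r_n<q_n$;

(iii) $\gamma_n\le\delta_n$.

*Proof.* The function $s^{1-x}(1+s)^ke^{-\lambda s}$ vanishes at $0$ and at $\infty$. Integrating its derivative gives
$$(1-x)I_k+k(I_k-I_{k-1})-\lambda(I_{k+1}-I_k)=0 .$$
For $k<n$, this says that $(HI)_k=xI_k$.

Define a positive sequence by $u_k=I_k$ for $k\le n$ and $u_k=I_nr_n^{\,k-n}$ for $k\ge n-1$. The two formulas agree at $k=n-1$ and $k=n$. Together with (3), this gives
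$$\frac{(Hu)_k}{u_k}=\begin{cases}x,&k<n,\\ T_n(r_n),&k\ge n.\end{cases}\tag{4}$$

(i) Let $g\in\ell^2(\pi)$. We use $\lambda\pi_k=\mu_{k+1}\pi_{k+1}$ and the inequality
$$2g_kg_{k+1}\le \frac{u_{k+1}}{u_k}g_k^2+\frac{u_k}{u_{k+1}}g_{k+1}^2 .$$
They give
$$\langle g,Hg\rangle=\sum_k\pi_k\big[(\lambda+\mu_{k+1})g_k^2-2\lambda g_kg_{k+1}\big]\ \ge\ \sum_k\pi_k\frac{(Hu)_k}{u_k}\,g_k^2 .$$
All sums converge absolutely because $u_{k+1}/u_k$ is eventually constant. Now apply (4) and Lemma 1.

(ii) If $r_n<q_n$, then $u\in\ell^2(\pi)$. Take $g=u$ in Lemma 1 and use (4).

(iii) Take $g_k=q^k$ and let $q\uparrow q_n$. Then $\|g\|\to\infty$. By (3), the difference $\langle g,Hg\rangle-T_n(q)\|g\|^2$ involves only the terms with $k<n$, so it stays bounded. The quotient in Lemma 1 therefore tends to $\delta_n$. ∎

## 3. The limit

Write $b=B^2/4$. Since $\lambda/n=1-B/\sqrt n$, we have
$$\sqrt n\,(q_n-1)\to \frac B2,\qquad \delta_n=\frac{B^2}{(1+\sqrt{\lambda/n})^2}\to b.\tag{5}$$
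For $0\le x<1$, define
$$m(x)=\frac{\int_0^\infty t^{1-x}w(t)\,dt}{\int_0^\infty t^{-x}w(t)\,dt},\qquad w(t)=e^{Bt-t^2/2}.$$
The function $m$ is positive and continuous. As $x\uparrow1$, the numerator stays bounded and the denominator diverges, so $m(x)\to0$.

**Lemma 3.** *Fix $x\in[0,1)$ and put $m_n=\sqrt n\,(r_n-1)$. Then $m_n\to m(x)$ and $T_n(r_n)\to m(x)(B-m(x))$.*

*Proof.* Substituting $s=t/\sqrt n$ in $(I_n-I_{n-1})/I_{n-1}$ gives
$$m_n=\frac{\int_0^\infty t^{1-x}w_n(t)\,dt}{\int_0^\infty t^{-x}w_n(t)\,dt},\qquad w_n(t)=\frac{W_n(t)}{1+t/\sqrt n},\tag{6}$$
where
$$W_n(t)=\Big(1+\frac t{\sqrt n}\Big)^ne^{-(\sqrt n-B)t}=\exp\Big(Bt-\int_0^t\frac{v\,dv}{1+v/\sqrt n}\Big).\tag{7}$$
The last expression shows that $W_n$ decreases to $w$ as $n\to\infty$.

Fix an integer $N>B^2$. Then $w_n\le W_N$ for $n\ge N$, and $W_N$ decays exponentially. Dominated convergence gives $m_n\to m(x)$. In particular $r_n\to1$, and by (3),
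$$T_n(r_n)=\frac{m_n\,(B-\lambda m_n/n)}{r_n}\to m(x)(B-m(x)).\tag{8}$$
This proves the lemma. ∎

We now choose $x$ so that the bounds of Lemma 2 meet in the limit. With $y_+=\max(y,0)$, let
$$\Phi(x)=m(x)-\frac B2+\sqrt{(b-x)_+}\,,\qquad 0\le x<1.$$
This function is continuous, and
$$\Phi(0)=m(0)>0,\qquad \lim_{x\uparrow1}\Phi(x)=-\sqrt b+\sqrt{(b-1)_+}<0.\tag{9}$$
So $\Phi$ has a zero in $(0,1)$.

**Proposition 4.** *If $x$ is any zero of $\Phi$, then $\gamma_n\to\min(x,b)$.*

*Proof.* Since $B/2-m(x)=\sqrt{(b-x)_+}$, Lemma 3 gives
$$T_n(r_n)\to b-\big(B/2-m(x)\big)^2=\min(x,b).$$
Lemma 2(i) now gives $\liminf\gamma_n\ge\min(x,b)$, and Lemma 2(iii) gives $\limsup\gamma_n\le b$. This settles the case $x\ge b$.

If $x<b$, then $m(x)<B/2$. By Lemma 3 and (5), $r_n<q_n$ for large $n$. Lemma 2(ii) then gives $\limsup\gamma_n\le x$. ∎

## 4. Proof of the theorem

For $0\le x<1$, formula (1) gives $D_{x-1}(-B)>0$ and
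$$m(x)=\frac{(1-x)D_{x-2}(-B)}{D_{x-1}(-B)}=B+\frac{D_x(-B)}{D_{x-1}(-B)},$$
where the second equality is (2) with $\nu=x-1$. Hence
$$\Phi=\Psi_\infty\quad\text{on }[0,1)\cap[0,b].\tag{10}$$

**Part (a).** Let $0<B<2$, so that $0<b<1$. By (10), $\zeta(B)=m(b)-B/2$, which has the sign of
$$\int_0^\infty(t-B/2)\,t^{-b}e^{Bt-t^2/2}\,dt .$$
The substitution $t=Bs/2$ turns this integral into a positive multiple of
$$F(b)=\int_0^\infty(s-1)\,e^{b\,h(s)}\,ds,\qquad h(s)=2s-\frac{s^2}2-\log s-\frac32 .$$
Here $h(1)=0$ and $h'(s)=-(s-1)^2/s$, so $(s-1)h(s)<0$ for $s\ne1$. Thus **the integrand is strictly decreasing in $b$ for every $s\neq1$**. So $F$ is strictly decreasing on $(0,1)$, and it is continuous by dominated convergence.

Split the integral at $s=1$ and apply monotone convergence.

- As $b\downarrow0$, the part over $(1,\infty)$ tends to $+\infty$, while the other part stays bounded.
- As $b\uparrow1$, the part over $(0,1)$ tends to $-\infty$, because $e^{h(s)}\sim e^{-3/2}/s$ near $0$. The other part stays bounded.

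Hence $F$ has exactly one zero in $(0,1)$, where it passes from positive to negative. This proves (a).

**Part (b).** The limit exists by Proposition 4.

Suppose $B\le B^*$. Then $b<1$ and $\Phi(b)=\zeta(B)\ge0$. By (9), $\Phi$ has a zero in $[b,1)$, and Proposition 4 gives $\gamma(B)=b$.

Suppose $B\ge B^*$, and let $x_0\in(0,1)$ be the smallest zero of $\Phi$. Then $x_0\le b$, with strict inequality if $B>B^*$. For $B\ge2$ this holds because $b\ge1$. For $B<2$ it follows from $\Phi(0)>0$, $\Phi(b)=\zeta(B)$ and part (a). By (10), $x_0=Z^+(\Psi_\infty)$, and Proposition 4 gives $\gamma(B)=x_0$. ∎

## 5. Two consequences

**Corollary 5.** *For every fixed $B>0$, we have $\gamma_n=\gamma(B)+O(n^{-1/2})$.*

*Proof.* By (6) and (7),
$$0\le\log(W_n/w_n)\le t/\sqrt n,\qquad 0\le\log(W_n/w)\le t^3/\sqrt n .$$
Since $1-e^{-y}\le y$, it follows that $|w_n-w|\le(t+t^3)W_N/\sqrt n$ for $n\ge N$. Thus $m_n=m(x)+O(n^{-1/2})$ for each fixed $x$. The error in (8) is then $O(n^{-1/2})$, and so is $\delta_n-b$ by (5). Insert these estimates in the proof of Proposition 4. ∎

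Van Doorn [2] showed that for each $n$ there is $\rho_n^*\in[0,1)$ such that the gap equals $(\sqrt n-\sqrt\lambda)^2$ exactly when $\rho_n^*\le\lambda/n<1$. We use this only for the last assertion below, which is [4, Corollary 1].

**Corollary 6.** *If $B<B^*$, then $\gamma_n=\delta_n$ for all large $n$. If $B>B^*$, then $\gamma_n<\delta_n$ for all large $n$. Consequently $\sqrt n\,(1-\rho_n^*)\to B^*$.*

*Proof.* Let $B<B^*$. Since $m(b)>B/2$ and $m(x)\to0$ as $x\uparrow1$, we can choose $b<x_1<x_2<1$ with $m(x_1)>B/2>m(x_2)$. For large $n$, Lemma 3 and (5) give
$$r_n(x_1)>q_n>r_n(x_2),\qquad \delta_n<x_1.$$
By continuity, $r_n(x)=q_n$ for some $x\in(x_1,x_2)$. At this $x$, parts (i) and (iii) of Lemma 2 give $\gamma_n=\delta_n$.

If $B>B^*$, then $\lim\gamma_n<b=\lim\delta_n$, which proves the second assertion.

Thus, for large $n$, the quantity $\sqrt n\,(1-\rho_n^*)$ is at least $B$ if $B<B^*$, and less than $B$ if $B>B^*$. ∎

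Since $\delta_n=B^2/4+B^3/(8\sqrt n)+O(1/n)$, Corollary 6 shows that the order $n^{-1/2}$ in Corollary 5 is exact for $B<B^*$ under the Halfin–Whitt scaling [7] used here.
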